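\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\OIs}{\mathrm{OIs}}

\begin{document}
\title{Unconfusing by Counting: A Short Deterministic Proof of the Coding Theorem for Confusion Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li showed that the optimal communication cost of the butterfly network is within a logarithmic gap of the entropy of a confusion hypergraph. The substance of this theorem is the unconfusing lemma, which was derived from the strong functional representation lemma. We prove both the lemma and the theorem without random coding. The encoder repeatedly removes a most probable confusable set, and sends the round in which the outcome is removed. One line of double counting and Jensen's inequality show that the expected logarithm of this round is at most the hypergraph entropy $H$. A standard estimate then bounds the cost by $H+\log(H+1)+1$, which implies the original bound $H+\log(H+3.4)+1$.
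\end{abstract}

\section{Introduction}

A random variable partitions the sample space. A confusion hypergraph, or \emph{hyperconfusion}, is a more flexible description of information, in which the sets of outcomes that may be confused are allowed to overlap. In the coding-logic correspondence of Li \cite{li}, the requirements of a network are evaluated as a logical formula over hyperconfusions. For the butterfly network with sources $\X,\Y$, the result is
\[
\M^{*}=(\X\to\Y)\cap(\Y\to\X).
\]
The main coding theorem \cite[Theorem 21]{li} says that the least entropy $H^{*}$ of an ordinary broadcast message satisfies
\begin{equation}
H(\M^{*})\le H^{*}\le H(\M^{*})+\log(H(\M^{*})+3.4)+1.\label{eq:orig}
\end{equation}
The difficulty is to turn overlapping sets into a partition without adding much entropy. This is the \emph{unconfusing lemma} \cite[Lemma 7]{li}, whose proof there invokes a sharp form of the strong functional representation lemma \cite{sfrl,layered}.

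We show that the greedy partition does the job, for a reason that fits in one line. Remove a most probable confusable set, then a most probable confusable set among the remaining outcomes, and so on. Let $K(\omega)$ be the round in which the outcome $\omega$ is removed. Then
\begin{equation}
\sum_{\omega\in a}p(\omega)K(\omega)\le1\qquad\text{for every confusable set }a.\label{eq:key}
\end{equation}
Indeed, the left side adds up, over all rounds, the probability of what remains of $a$. In each round this is at most the probability removed in that round, and the total removed is $1$.

As an illustration, let four outcomes on a line have probabilities $(0.1,0.4,0.3,0.2)$, and let the maximal confusable sets be the pairs of neighbours. We remove $\{2,3\}$, then $\{4\}$, then $\{1\}$. Thus $K=(3,1,1,2)$ and $pK=(0.3,0.4,0.3,0.4)$, which sums to $0.7$ on each pair.

Jensen's inequality turns \eqref{eq:key} into the statement that $\E[\log K]$ is at most the hypergraph entropy, and Gibbs' inequality then bounds $H(K)$. These three steps are the whole proof of the lemma. They are the displays \eqref{eq:count}, \eqref{eq:jensen} and \eqref{eq:gibbs} below.

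Section \ref{sec:prev} compares this argument with earlier ones, and Section \ref{sec:def} sets up the definitions. Sections \ref{sec:unconfuse} and \ref{sec:butterfly} state the lemma and the coding theorem. Section \ref{sec:more} records further consequences, which the main proof does not need. Complete proofs are collected in the appendices.

\subsection*{Notations}
We work on a finite probability space $(\Omega,p)$, as in \cite{li}, and $Z\sim p$ denotes the random outcome. All logarithms are binary. We put $\supp(p):=\{\omega:p(\omega)>0\}$, and $2^{a}$ is the family of subsets of $a$. Sans-serif letters stand for hyperconfusions.

\section{Previous Works}\label{sec:prev}

\subsection{Strong Functional Representation Lemma}
The proof in \cite{li} simulates the channel that attains the hypergraph entropy, using common randomness, and then fixes that randomness. Its constant comes from an analysis of channel simulation via discrete layered entropy \cite{layered}, refining \cite{sfrl}. Li \cite{optimal} has since proved the simulation bound $I+\log(I+4)+0.24$, where $I$ is the mutual information, using Poisson processes, the Mecke equation and differential entropy. This gives a smaller gap than ours for large entropy. Our aim is a simple proof of \eqref{eq:orig}, rather than the best constant.

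\subsection{Random Coding for Epsilon Entropy}
The simplest earlier route that we know goes back to Posner and Rodemich \cite{pr}, and was sharpened in \cite{kpv,kostina}. In the present language, it runs as follows.
\begin{enumerate}
\item Given a random confusable set $A\ni Z$, form the covering probabilities $v(\omega)=\mathbb{P}(\omega\in A)$, and show that $\E[-\log v(Z)]\le I(Z;A)$.
\item Draw an infinite i.i.d.\ codebook from the law of $A$. The index of the first set containing $\omega$ is geometric with mean $1/v(\omega)$.
\item Use Jensen's inequality to bound the expected logarithm of this index.
\item Pass from the expected logarithm to the entropy.
\item Select a codebook that is at least as good as the average.
\end{enumerate}
The bound stated in \cite[Theorem 1]{kostina} is $H+\log(H+1)+\log e$. With the estimate \eqref{eq:gibbs} as step 4, this route would also give our constant.

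Our proof keeps one use of Jensen's inequality and step 4, and replaces steps 1, 2 and 5 by the finite count \eqref{eq:key}. It needs no covering probabilities, random codebook, waiting time or derandomization. The code is explicit, and can be built without solving the optimization that defines $H$.

\subsection{Greedy Covering and Colouring}
The closest work is by Cardinal, Fiorini, Joret, Jungers and Munro \cite[Theorem 2]{cfjjm}. For a perfect graph with the uniform distribution, they bound the entropy of greedy colouring by $(H+\log(1/\delta))/(1-\delta)$ for $0<\delta<1$, and hence by $H+\log(H+1)+O(1)$. They weight each vertex by a fractional power of the \emph{size} of its colour class, and control these weights by ordering the vertices of a stable set and comparing a sum with an integral. Even with the best $\delta$, their bound does not imply \eqref{eq:orig}: at $H=20$ it gives about $25.59$, whereas \eqref{eq:orig} requires less than $25.55$. We use the same greedy rule, but weight each outcome by the \emph{index} of its class. The verification of the weights then becomes a single count.

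The other ingredients are also classical. Analysing a greedy cover by weighting its points is dual fitting \cite{lovasz}. Writing a cover time as a sum over rounds is standard for min-sum set cover \cite{flt}, and the greedy order appears as a guessing strategy in \cite{saito}. Step \eqref{eq:jensen} is the easy direction of the entropy duality for antiblocking corners \cite{cklms}. Step \eqref{eq:gibbs} is the Zipf estimate used in \cite{sfrl}. What is new here, to our knowledge, is the use of \eqref{eq:key} to compare the greedy index directly with hypergraph entropy.

\section{Hyperconfusion and Entropy}\label{sec:def}

The following notions are taken from \cite{li}. The entropy extends K\"orner's graph entropy \cite{korner}.

\begin{defn}
A \emph{hyperconfusion} is a nonempty family $\X\subseteq2^{\Omega}$ that is closed under taking subsets. Its members are called \emph{confusable}. It is an \emph{ordinary information}, written $\X\in\OIs(\Omega)$, if $\X=\bigcup_{B\in\mathcal{S}}2^{B}$ for a nonempty collection $\mathcal{S}$ of disjoint sets.
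\end{defn}

\begin{defn}
The \emph{entropy} and the \emph{integral max-entropy} of $\X$ are
\begin{align*}
H(\X)&:=\min\{I(Z;A):\ A\text{ a random set with }Z\in A\in\X\text{ a.s.}\},\\
H_{0}(\X)&:=\log\min\Big\{|\mathcal{S}|:\ \mathcal{S}\subseteq\X,\ \bigcup_{a\in\mathcal{S}}a=\supp(p)\Big\},
\end{align*}
where an empty minimum is $\infty$.
\end{defn}

We say that $\X$ is \emph{covering} if $\{\omega\}\in\X$ for all $\omega\in\supp(p)$. Both entropies are finite if $\X$ is covering, and both are infinite otherwise. Enlarging a hyperconfusion enlarges the range of each minimum, so
\begin{equation}
\Y\subseteq\X\quad\Longrightarrow\quad H(\X)\le H(\Y)\ \text{ and }\ H_{0}(\X)\le H_{0}(\Y).\label{eq:mono}
\end{equation}
If $B_{1},\ldots,B_{n}$ partition $\supp(p)$, and $K$ is the index of the part containing $Z$, then
\begin{equation}
H\Big(\bigcup_{k}2^{B_{k}}\Big)=H(K).\label{eq:ordinary}
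\end{equation}
This is because any admissible $A$ is a nonempty subset of $B_{K}$ and so determines $K$. Hence $I(Z;A)\ge H(K)$, with equality for $A=B_{K}$.

\section{Converting Hyperconfusion to Ordinary Information}\label{sec:unconfuse}

We now describe the code precisely.

\begin{defn}
Let $\X$ be covering, and put $R_{1}:=\supp(p)$. While $R_{k}\neq\emptyset$, choose a confusable set $B_{k}\subseteq R_{k}$ of largest probability, breaking ties arbitrarily, and put $R_{k+1}:=R_{k}\backslash B_{k}$. The \emph{greedy index} is $K(\omega):=|\{k:\omega\in R_{k}\}|$.
\end{defn}

Every singleton in $R_{k}$ is confusable and has positive probability, so $B_{k}\neq\emptyset$. The procedure therefore ends with a partition $B_{1},\ldots,B_{n}$ of $\supp(p)$, and $K(\omega)=k$ on $B_{k}$. Inside expectations and entropies, $K$ stands for $K(Z)$. The next lemma, proved in Appendix \ref{app:lemma}, contains \cite[Lemma 7]{li}.

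\begin{lem}[Greedy unconfusing lemma]\label{lem:main}
For every hyperconfusion $\X$,
\[
H(\X)\le\min_{\Y\in\OIs(\Omega):\,\Y\subseteq\X}H(\Y)\le H(\X)+\log(H(\X)+1)+1.
\]
If $\X$ is covering, then the greedy partition $\Y=\bigcup_{k}2^{B_{k}}$ satisfies the upper bound, and $\E[\log K]\le H(\X)$.
\end{lem}

\section{Butterfly Network}\label{sec:butterfly}

Two users hold $\X$ and $\Y$, respectively, and each wants the information of the other. A broadcast message $\M$ is \emph{feasible} if $\X\cap\M\subseteq\Y$ and $\Y\cap\M\subseteq\X$. The implication of hyperconfusions is
\[
\X\to\Y:=\{a\subseteq\Omega:\ \X\cap2^{a}\subseteq\Y\}.
\]
This family contains $\emptyset$ and is closed under subsets, so it is a hyperconfusion. As observed in \cite{li}, the feasible messages are those contained in $(\X\to\Y)\cap(\Y\to\X)$. Applying Lemma \ref{lem:main} to this hyperconfusion gives all of \cite[Theorem 21]{li}, with $1$ in place of $3.4$. Appendix \ref{app:thm} supplies the details.

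\begin{thm}\label{thm:main}
Let $\X,\Y$ be arbitrary hyperconfusions over $(\Omega,p)$, and let $\M^{*}:=(\X\to\Y)\cap(\Y\to\X)$. Let $H^{*}$ and $H_{0}^{*}$ be the infima of $H(\M)$ and $H_{0}(\M)$, respectively, over all feasible $\M\in\OIs(\Omega)$. Then
\[
H(\M^{*})\le H^{*}\le H(\M^{*})+\log(H(\M^{*})+1)+1
\]
and
\[
H^{*}\le H_{0}^{*}=H_{0}(\M^{*}).
\]
\end{thm}

For two independent fair bits, the maximal sets of $\M^{*}$ are $\{00,11\}$ and $\{01,10\}$, so the greedy index is the XOR up to relabelling. The same proof applies to every setting whose requirement is that $\M$ lie in a given hyperconfusion, including the disjunctive butterfly network and the index coding problems of \cite{li}.

\section{Further Consequences}\label{sec:more}

\subsection{Non-Prefix Codes and Approximate Choices}
Encode the index $k$ by its binary expansion without the leading $1$. This one-to-one code has length $\lfloor\log k\rfloor$. By Lemma \ref{lem:main}, its expected length is at most $H(\X)$, with no additive gap.

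Finding a most probable confusable set may be computationally hard. Suppose each $B_{k}$ has only at least $\rho$ times the largest available probability, where $0<\rho\le1$. Then the right side of \eqref{eq:count} becomes $1/\rho$. The remaining steps give the upper bounds of Lemma \ref{lem:main} for this partition, with $H(\X)+\log(1/\rho)$ in place of $H(\X)$.

\subsection{Coarse Entropy}
The strong functional representation lemma is used once more in \cite{li}, for an encoder that knows only $\Y$. Assume $\supp(p)=\Omega$, as in the definition there, and let $\tilde{\Y}$ be $\Y$ together with all singletons. The \emph{coarse entropy} $H(\X\searrow\Y)$ is $\infty$ if $\tilde{\Y}\nsubseteq\X$. Otherwise it is
\[
\max_{p_{B}}\ \min_{p_{A|B}:\,B\subseteq A\in\X}I(B;A),
\]
where $p_{B}$ ranges over the laws of random sets $B$ with $Z\in B\in\tilde{\Y}$ almost surely. The following version of the unconfusing lemma in \cite[Proposition 24]{li} is proved in Appendix \ref{app:coarse}.

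\begin{prop}\label{prop:coarse}
Let $\Y\in\OIs(\Omega)$ and $\Y\subseteq\X$, and write $g:=H(\X\searrow\Y)$. Then some $\hat{\X}\in\OIs(\Omega)$ satisfies $\Y\subseteq\hat{\X}\subseteq\X$ and $H(\hat{\X})\le g+\log(g+1)+1$.
\end{prop}

\appendices

\section{Proof of Lemma \ref{lem:main}}\label{app:lemma}

The lower bound is \eqref{eq:mono}. If $\X$ is not covering, then $H(\X)=\infty$ and the upper bound holds for $\Y=\{\emptyset\}$. Assume that $\X$ is covering, and write $h:=H(\X)$.

Let $a\in\X$. The set $a\cap R_{k}$ is confusable, so it was a candidate for $B_{k}$. Therefore
\begin{equation}
\sum_{\omega\in a}p(\omega)K(\omega)=\sum_{k=1}^{n}p(a\cap R_{k})\le\sum_{k=1}^{n}p(B_{k})=1.\label{eq:count}
\end{equation}

Let $A$ attain $H(\X)$. Since $Z\in A\in\X$ almost surely, Jensen's inequality and \eqref{eq:count} give
\begin{equation}
\E[\log K]-h=\E\Big[\log\frac{K(Z)\,p(Z)\,p_{A}(A)}{p_{Z,A}(Z,A)}\Big]\le\log\sum_{a\in\X}p_{A}(a)\sum_{\omega\in a}p(\omega)K(\omega)\le0.\label{eq:jensen}
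\end{equation}

For $t>0$, we have $\sum_{k\ge1}k^{-1-1/t}\le1+\int_{1}^{\infty}x^{-1-1/t}\,\mathrm{d}x=1+t$. Gibbs' inequality for the sub-probability weights $k^{-1-1/t}/(1+t)$, followed by \eqref{eq:jensen}, gives
\begin{equation}
H(K)\le\Big(1+\frac{1}{t}\Big)\E[\log K]+\log(1+t)\le h+\frac{h}{t}+\log(1+t).\label{eq:gibbs}
\end{equation}
Letting $t\downarrow h$ yields $H(K)\le h+\log(h+1)+1$. Finally, $\Y=\bigcup_{k}2^{B_{k}}$ is an ordinary information contained in $\X$, and $H(\Y)=H(K)$ by \eqref{eq:ordinary}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:main}}\label{app:thm}

Every hyperconfusion satisfies $\M=\bigcup_{a\in\M}2^{a}$. Hence $\X\cap\M\subseteq\Y$ if and only if $\X\cap2^{a}\subseteq\Y$ for all $a\in\M$, which means $\M\subseteq(\X\to\Y)$. The same holds with $\X$ and $\Y$ exchanged, so $\M$ is feasible if and only if $\M\subseteq\M^{*}$. The first claim is now Lemma \ref{lem:main} applied to $\M^{*}$.

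For the second claim, \eqref{eq:mono} gives $H_{0}^{*}\ge H_{0}(\M^{*})$, which settles the case $H_{0}(\M^{*})=\infty$. Otherwise, take a smallest family $a_{1},\ldots,a_{m}\in\M^{*}$ with union $\supp(p)$. The sets $C_{j}:=a_{j}\backslash\bigcup_{i<j}a_{i}$ lie in $\M^{*}$ and partition $\supp(p)$, so $\M:=\bigcup_{j}2^{C_{j}}$ is a feasible ordinary information. We have $H_{0}(\M)\le\log m$ by definition, and $H(\M)\le\log m$ by \eqref{eq:ordinary}. Thus both $H_{0}^{*}$ and $H^{*}$ are at most $\log m=H_{0}(\M^{*})$. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:coarse}}\label{app:coarse}

If $g=\infty$, take $\hat{\X}=\Y$. Otherwise $\tilde{\Y}\subseteq\X$, and the maximal sets of $\tilde{\Y}$ form a partition $\mathcal{P}$ of $\Omega$. Let $B\in\mathcal{P}$ be the part containing $Z$. On the sample space $\mathcal{P}$, with the law of $B$, consider the covering hyperconfusion
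\[
\X':=\Big\{\mathcal{S}\subseteq\mathcal{P}:\ \bigcup_{b\in\mathcal{S}}b\in\X\Big\}.
\]
If $B\subseteq A\in\X$, then $A':=\{b\in\mathcal{P}:b\subseteq A\}$ satisfies $B\in A'\in\X'$. Since $A'$ is a function of $A$, we have $H(\X')\le I(B;A')\le I(B;A)$. Minimizing over $p_{A|B}$ shows that $H(\X')\le g$.

Apply Lemma \ref{lem:main} to $\X'$, and merge the members of each greedy part. The result is a partition of $\Omega$ into confusable sets that is coarser than $\mathcal{P}$. By \eqref{eq:ordinary}, its ordinary information $\hat{\X}$ has entropy at most $g+\log(g+1)+1$. \hfill$\blacksquare$

\end{document}
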